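\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Classification of anisotropic Besov spaces]{A short proof of the classification of anisotropic Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheshmavar and F\"uhr determined when two expansive matrices $A,B$ define the same homogeneous, or the same inhomogeneous, anisotropic Besov spaces. We give a short and elementary proof of their classification, for both scales at once and for all $0<p,q\le\infty$. The analytic part rests on the fact that two concentric ellipsoids with disjoint boundaries are nested, and needs no decomposition spaces. The algebraic part rests on the fact that $(A^{-k}B^k)_k$ is an orbit of a single linear map. For matrices in normal form this map has positive spectrum, so that bounded forward orbits converge and bounded two-sided orbits are constant.
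\end{abstract}

\maketitle

\section{Introduction}

A real $d\times d$ matrix $A$ is called \emph{expansive} if its spectrum lies outside the closed unit disc. The powers of such a matrix can replace the dyadic dilations of Littlewood--Paley theory. This leads to the anisotropic Besov spaces $\dot B^\alpha_{p,q}(A)$ and $B^\alpha_{p,q}(A)$, introduced in this generality by Bownik \cite{Bow05}.

Different matrices may produce the same spaces. For Hardy spaces this was investigated in \cite{Bow03}, and for Besov spaces it was settled by Cheshmavar and F\"uhr \cite{CF}. Their classification has two parts. The analytic part \cite[Theorem 5.10, Corollary 5.11]{CF} says that a single coincidence with $(p,q)\ne(2,2)$ forces the scales of $A$ and $B$ to agree. It also says that this happens exactly when the quasi-norms of $A^T$ and $B^T$ are equivalent (homogeneous scale) or coarsely equivalent (inhomogeneous scale). The algebraic part \cite[Theorem 6.9, Remark 6.11]{CF} attaches to each $A$ a normal form $A'$, with positive eigenvalues and determinant $2$. Equivalence of normal forms is equality, and coarse equivalence is a block triangularity condition.

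In \cite{CF}, the Besov spaces are first identified with decomposition spaces. Voigtlaender's rigidity and embedding theorems \cite{Vo} then turn the problem into one about coverings, which is translated into one about matrices. The latter is solved by comparing the growth filtrations of the two matrices and by induction on the number of eigenvalues. Later work builds on this route. The coarse geometric approach to coorbit spaces in \cite{FK,FVV} also relies on \cite{Vo}. The classification of Triebel--Lizorkin spaces in \cite{KVV,VV} works directly with test functions, using Khintchine's inequality and maximal functions, and takes the passage from coverings to quasi-norms from \cite{CF}. The uniqueness of the normal form is quoted from \cite{CF} in \cite{BW} and in the recent survey \cite{BV}.

The purpose of this paper is to prove both parts directly. We use the literature only for the fact that the objects are well defined: the spaces do not depend on the choice of wavelet, and the quasi-norm of a matrix is unique up to equivalence.

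\subsection{Overview of the paper}
Sections \ref{sect:besov} and \ref{sect:quasi} contain the definitions and three auxiliary lemmas. Their statements are essentially known, and the short proofs are included.

Section \ref{sect:ellipsoids} proves the analytic part, Theorem \ref{thm:rigidity}. We choose wavelets whose Fourier transforms equal $0$ or $1$ near the boundaries of a chain of ellipsoids. Suppose that one boundary for $A$ meets $N$ boundaries for $B$. A function with spectrum near the intersection points then has two Besov norms that can be read off exactly, and comparing them bounds $N$. Since ellipsoids with disjoint boundaries are nested, this bound compares the quasi-norms at once. The use of translated and modulated bumps with varying signs is taken from \cite{Vo,KVV}. Here the only probabilistic input is Jensen's inequality, and no theory of coverings is needed.

Section \ref{sect:matrices} proves the algebraic part, Theorem \ref{thm:matrices}. For matrices with a single eigenvalue, the proof in \cite{CF} uses that a bounded polynomial is constant. We apply this idea to the map $Z\mapsto A^{-1}ZB$ on the space of matrices. That treats all eigenvalues together and removes both the filtrations and the induction. The complete classification is stated in Theorem \ref{thm:main}. The homogeneous scales agree if and only if $A'=B'$, and the inhomogeneous scales agree if and only if
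\[
(A')^kB'(A')^{-k}\to A'\qquad(k\to\infty).
\]

\section{Anisotropic Besov spaces}\label{sect:besov}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle\xi,x\rangle}dx$, and write $\Sc$ and $\Sc'$ for the Schwartz functions and the tempered distributions on $\R^d$. The \emph{spectrum} of $f\in\Sc'$ is $\supp\widehat f$. An \emph{ellipsoid} is a set $\{Q<1\}$, with $Q$ a positive definite quadratic form; thus all ellipsoids are open and centered at $0$. The constants in $\lesssim$ and $\asymp$ may depend on the matrices, on the ellipsoids and wavelets chosen for them, and on $\alpha,p,q$.

To treat the two scales together, we put throughout
\[
(J,\delta)=\begin{cases}(\Z,0)&\text{in the homogeneous case,}\\ (\N_0,1)&\text{in the inhomogeneous case.}\end{cases}
\]

\begin{definition}
Let $A$ be expansive. Let $\psi\in\Sc$ have spectrum in $[-1,1]^d\setminus\{0\}$, put $\psi_j=|\det A|^j\psi(A^j\cdot)$, and assume that the functions $\widehat\psi_j=\widehat\psi((A^T)^{-j}\cdot)$, $j\in\Z$, have no common zero except $0$. In the inhomogeneous case, replace $\psi_0$ by a Schwartz function with compact spectrum such that the $\widehat\psi_j$, $j\ge0$, have no common zero. We call $(\psi_j)_{j\in J}$ a \textbf{wavelet system} for $A$. For $\alpha\in\R$, $0<p,q\le\infty$ and $f\in\Sc'$ let
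\[
\|f\|_A=\Big\|\big(|\det A|^{\alpha j}\|f*\psi_j\|_p\big)_{j\in J}\Big\|_{\ell^q},
\qquad
\X^\alpha_{p,q}(A)=\{f\in\Sc':\|f\|_A<\infty\}.
\]
For $J=\N_0$ this space is the \textbf{inhomogeneous Besov space} $B^\alpha_{p,q}(A)$. For $J=\Z$ its quotient by the polynomials is the \textbf{homogeneous Besov space} $\dot B^\alpha_{p,q}(A)$.
\end{definition}

\begin{remark}
Another wavelet system gives an equivalent quasi-norm \cite[Section 3, in particular Corollary 3.7]{Bow05}, so we are free to choose one. In both cases, equality of the Besov spaces of $A$ and $B$ means equality of the sets $\X^\alpha_{p,q}(A)$ and $\X^\alpha_{p,q}(B)$. Note that $\|\cdot\|_A$ is translation invariant, and that $\|\cdot\|_A^s$ is subadditive for $s=\min(1,p,q)$.
\end{remark}

We need the classical substitute for Young's inequality, cf.\ \cite[Section 1.5]{Tr}.

\begin{lemma}\label{lem:young}
Let $\varphi\in\Sc$ and $g\in\Sc'$ have spectra in an ellipsoid $E$, and let $r=\min(p,1)$. Then
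\[
\|g*\varphi\|_p\le\vol(2E)^{1/r-1}\|\varphi\|_r\|g\|_p .
\]
\end{lemma}

\begin{proof}
For $p\ge1$ this is Young's inequality. Let $p<1$ and $v=\vol(2E)$. For fixed $x$, the function $h=\varphi\cdot g(x-\cdot)$ lies in $\Sc$ and has spectrum in $2E$. Hence $\|h\|_\infty\le\|\widehat h\|_1\le v\|h\|_1$. Inserting this in $\|h\|_1\le\|h\|_\infty^{1-p}\|h\|_p^p$ gives
\[
|g*\varphi(x)|^p\le\|h\|_1^p\le v^{1-p}\int|\varphi(y)g(x-y)|^p\,dy .
\]
Now integrate in $x$.
\end{proof}

The next lemma is usually derived from completeness and the closed graph theorem. A gliding hump argument avoids both.

\begin{lemma}\label{lem:hump}
If $\X^\alpha_{p,q}(A)\subset\X^\alpha_{p,q}(B)$, then $\|f\|_B\lesssim\|f\|_A$ for $f\in\Sc$.
\end{lemma}

\begin{proof}
Let $Y$ be the Banach space of continuous functions $h$ with $\|h\|_Y=\sup_x|h(x)|/(1+|x|)<\infty$. Convergence in $Y$ implies pointwise convergence of the convolutions with any Schwartz function. By Fatou's lemma, $\|\cdot\|_A$ and $\|\cdot\|_B$ are therefore lower semicontinuous on $Y$.

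If the claim fails, there are $f_n\in\Sc$, $n\ge1$, with $\|f_n\|_A\le2^{-n}$ and $\|f_n\|_B>n$. Pick $\eta_n>0$ such that $\|f_n+h\|_B>n$ whenever $\|h\|_Y\le\eta_n$. Since $\|f_m(\cdot-y)\|_Y\to0$ as $|y|\to\infty$, we can successively choose $y_1=0,y_2,y_3,\ldots$ so far apart that
\[
\|f_m(\cdot-y_m+y_n)\|_Y\le2^{-m}\eta_n\qquad\text{for all }m\ne n .
\]
Then $f=\sum_mf_m(\cdot-y_m)$ converges in $Y$, and $\|f\|_A^s\le\sum_m2^{-ms}<\infty$. But $\|f\|_B=\|f(\cdot+y_n)\|_B>n$ for every $n$, contradicting the inclusion.
\end{proof}

\section{Ellipsoids and homogeneous quasi-norms}\label{sect:quasi}

Let $A$ be expansive and $c>0$. As $A^{-1}$ has spectral radius less than $1$, the series $Q(x)=c\sum_{n\ge0}|A^{-n}x|^2$ converges, and $Q(A^{-1}x)=Q(x)-c|x|^2$. Hence the ellipsoid $\Delta=\{Q<1\}$ satisfies
\begin{equation}\label{eq:nested}
\overline\Delta\subset A\Delta ,
\end{equation}
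as in \cite[Lemma 2.2]{Bow03}. The ellipsoids $A^j\Delta$, $j\in\Z$, increase, with union $\R^d$ and intersection $\{0\}$.

\begin{definition}
The \textbf{step quasi-norm} of $A$ is given by $\rho_A(0)=0$ and $\rho_A=|\det A|^j$ on $A^{j+1}\Delta\setminus A^j\Delta$. Two expansive matrices $A,B$ are \textbf{equivalent} if $\rho_A\asymp\rho_B$, and \textbf{coarsely equivalent} if $1+\rho_A\asymp1+\rho_B$.
\end{definition}

\begin{remark}
All $A$-homogeneous quasi-norms, among them the step quasi-norms for the various choices of $\Delta$, are equivalent to each other \cite[Lemma 2.4]{Bow03}. Also, $1+\rho_A\asymp1+\rho_B$ just says that $C^{-1}\rho_A-R\le\rho_B\le C\rho_A+R$ for some constants $C,R$. So these are the relations studied in \cite{CF}. Both take the form $\delta+\rho_A\asymp\delta+\rho_B$.
\end{remark}

By definition, $\rho_A(Ax)=|\det A|\rho_A(x)$ and $A^j\Delta=\{\rho_A<|\det A|^j\}$. In particular, a set is bounded if and only if $\rho_A$ is bounded on it. For $t\in\R$ let
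\[
A_t=A^{\lfloor t/\log_2|\det A|\rfloor},\qquad\text{so that}\qquad|\det A_t|\asymp2^t,\quad\rho_A(A_tx)\asymp2^t\rho_A(x).
\]
The following criterion is a version of \cite[Lemma 10.2]{Bow03} and \cite[Lemma 4.10]{CF}. It is used only in Section \ref{sect:matrices}.

\begin{lemma}\label{lem:criterion}
Two expansive matrices $A,B$ are equivalent if and only if $(A_t^{-1}B_t)_{t\in\R}$ is bounded. They are coarsely equivalent if and only if $(A_t^{-1}B_t)_{t\ge0}$ is bounded.
\end{lemma}

\begin{proof}
In both cases the range of $t$ is given by $2^t\ge\delta$. If $\rho_A\lesssim\delta+\rho_B$, then for such $t$ and $|x|\le1$,
\[
\rho_A(A_t^{-1}B_tx)\asymp2^{-t}\rho_A(B_tx)\lesssim2^{-t}\delta+\rho_B(x)\lesssim1 .
\]
So the family is bounded.

Conversely, let it be bounded. For $y\ne0$ define $t$ by $2^t=\delta+\rho_B(y)$. Then $\rho_B(B_t^{-1}y)\lesssim1$. Hence $B_t^{-1}y$ lies in a bounded set independent of $y$, and so does $A_t^{-1}y=(A_t^{-1}B_t)B_t^{-1}y$. Thus $\rho_A(y)\lesssim2^t=\delta+\rho_B(y)$. Since $|\det(A_t^{-1}B_t)|\asymp1$, the inverses $B_t^{-1}A_t$ are bounded too, by Cramer's rule. So we may exchange $A$ and $B$.
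\end{proof}

\section{Anisotropic Besov spaces compared through ellipsoids}\label{sect:ellipsoids}

Fix expansive matrices $A,B$, and let $a=|\det A|$, $b=|\det B|$. Choose ellipsoids $E_0$ and $F_0$ satisfying \eqref{eq:nested} for $A^T$ and $B^T$, respectively, and put
\[
E_j=(A^T)^jE_0,\qquad F_k=(B^T)^kF_0\qquad(j,k\in\Z).
\]
After rescaling, $\vol(E_0)=\vol(F_0)$ and $E_1,F_1\subset[-\frac12,\frac12]^d$. Let $\rho=\rho_{A^T}$ and $\sigma=\rho_{B^T}$ be the corresponding step quasi-norms.

Take $\theta\in C_c^\infty(E_1)$ equal to $1$ near $\overline{E_0}$, and let $\theta_j=\theta((A^T)^{-j}\cdot)$. Define $\widehat\psi_j=\theta_j-\theta_{j-1}$ for $j\in J$, except that $\widehat\psi_0=\theta_0$ in the inhomogeneous case. This is a wavelet system for $A$, with the following properties.
\begin{enumerate}
\item[(W1)] $\sum_{j\in J}\widehat\psi_j=1$ on $\R^d\setminus\{0\}$, and on all of $\R^d$ in the inhomogeneous case.
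\item[(W2)] $\delta+\rho\asymp a^j$ on $\supp\widehat\psi_j$, uniformly in $j\in J$.
\item[(W3)] For $j\in J$, the boundary $\partial E_j$ has an open neighborhood $U_j$ on which $\widehat\psi_j=1$ and all other $\widehat\psi_l$ vanish.
\end{enumerate}
Indeed, the sum in (W1) telescopes. Property (W2) holds because $\theta_j-\theta_{j-1}$ is supported in $E_{j+1}\setminus E_{j-1}$, and $\theta_0$ in $E_1$. For (W3), let $U_j$ be the interior of $\{\theta_j=1\}$ with $\supp\theta_{j-1}$ removed. On this set $\theta_l=1$ for $l\ge j$ and $\theta_l=0$ for $l<j$.

The same construction for $B$ gives a wavelet system $(\varphi_k)_{k\in J}$ and neighborhoods $V_k$ of $\partial F_k$. We compute $\|\cdot\|_A$ and $\|\cdot\|_B$ with these two systems.

\begin{lemma}\label{lem:sufficient}
If $\delta+\rho\asymp\delta+\sigma$, then $\|\cdot\|_A\asymp\|\cdot\|_B$ on $\Sc'$, for all $\alpha,p,q$.
\end{lemma}

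\begin{proof}
Write $j\sim k$ if the spectra of $\psi_j$ and $\varphi_k$ meet. In that case $a^j\asymp b^k$, by (W2) and the hypothesis. Hence each $j$ is related to boundedly many $k$, and vice versa. Moreover, if $j\sim k$, then $\sigma\lesssim b^k$ on both spectra, so both lie in $F_{k+m}$ for a fixed $m$. With $r=\min(p,1)$ we have $\vol(2F_{k+m})\asymp b^k$ and $\|\varphi_k\|_r\asymp b^{k(1-1/r)}$. Lemma \ref{lem:young} therefore gives $\|f*\psi_j*\varphi_k\|_p\lesssim\|f*\psi_j\|_p$. By (W1), $\varphi_k=\sum_{j\sim k}\psi_j*\varphi_k$, and so
\[
b^{\alpha k}\|f*\varphi_k\|_p\lesssim\sum_{j\sim k}a^{\alpha j}\|f*\psi_j\|_p .
\]
Taking $\ell^q$ quasi-norms yields $\|f\|_B\lesssim\|f\|_A$. The reverse estimate follows by symmetry.
\end{proof}

The converse takes two steps. The first counts intersections of boundaries.

\begin{lemma}\label{lem:count}
Suppose that $\X^\alpha_{p,q}(A)=\X^\alpha_{p,q}(B)$ for some $(\alpha,p,q)\ne(0,2,2)$. Then there is $n\in\N$ such that
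\begin{equation}\label{eq:count}
\#\{k\in J:\partial E_j\cap\partial F_k\ne\emptyset\}<n\qquad\text{for all }j\in J .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hump} there is $C$ with $C^{-1}\|f\|_B\le\|f\|_A\le C\|f\|_B$ for $f\in\Sc$. Let $j\in J$, and let $\Lambda\subset J$ consist of $N\ge1$ indices $k$ for which there is a point $\xi_k\in\partial E_j\cap\partial F_k$. We bound $N$ independently of $j$.

Choose $g\in\Sc$ with $\|g\|_p=1$ and with spectrum so close to $0$ that $g_k=e^{2\pi i\langle\xi_k,\cdot\rangle}g$ has spectrum in $U_j\cap V_k$, for every $k\in\Lambda$. For signs $\varepsilon_k=\pm1$ and $y\in\R^d$ let
\[
f=\sum_{k\in\Lambda}\varepsilon_k\,g_k(\cdot-ky).
\]
By (W3),
\begin{equation}\label{eq:exact}
\|f\|_A=a^{\alpha j}\|f\|_p,\qquad\|f\|_B=\big\|(b^{\alpha k})_{k\in\Lambda}\big\|_{\ell^q}.
\end{equation}

\emph{Case 1: $\alpha\ne0$.} Applied to a single summand, \eqref{eq:exact} gives $C^{-1}\le a^{\alpha j}b^{-\alpha k}\le C$ for each $k\in\Lambda$. Comparing the largest and the smallest $k$, we get $b^{|\alpha|(N-1)}\le C^2$.

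\smallskip
In the remaining cases $\alpha=0$, and \eqref{eq:exact} shows that for all signs and all $y$,
\begin{equation}\label{eq:N}
C^{-1}N^{1/q}\le\|f\|_p\le CN^{1/q}.
\end{equation}

\emph{Case 2: $\alpha=0$, $p\ne q$.} As $|y|\to\infty$ we have $\|f\|_p\to N^{1/p}$. To see this, approximate the $g_k$ in $L^p$ by compactly supported functions, which is possible for $p=\infty$ as well; their translates eventually have disjoint supports. So \eqref{eq:N} gives $N^{|1/p-1/q|}\le C$.

\smallskip
\emph{Case 3: $\alpha=0$, $p=q\ne2$.} Take $y=0$. The mean of $|f(x)|^2$ over all choices of signs is $N|g(x)|^2$. If $p<2$, Jensen's inequality bounds the mean of $|f(x)|^p$ above by $N^{p/2}|g(x)|^p$. Integrating, we find signs with $\|f\|_p\le N^{1/2}$. If $2<p<\infty$, Jensen's inequality is reversed, and we find signs with $\|f\|_p\ge N^{1/2}$. For $p=\infty$ such signs are found by evaluating at a maximum point of $|g|$. In each case \eqref{eq:N} gives $N^{|1/p-1/2|}\le C$.
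\end{proof}

The second step is purely geometric.

\begin{lemma}\label{lem:nested}
Condition \eqref{eq:count} implies $\sigma\lesssim\delta+\rho$.
\end{lemma}

\begin{proof}
Two ellipsoids with disjoint boundaries are nested: the quotient of their quadratic forms is a continuous function on projective space, which is connected, and it omits the value $1$.

Given $j\in J$, let $k$ be the largest integer with $b^k\le a^j$; then $k\in J$. By \eqref{eq:count}, one of $F_{k+1},\ldots,F_{k+n}$ has boundary disjoint from $\partial E_j$. It has larger volume than $E_j$, so it contains $E_j$. Hence
\[
\sigma<b^{k+n}\le b^na^j\qquad\text{on }E_j .
\]
For $\xi\ne0$, apply this to the least $j\in J$ with $\xi\in E_j$. Either $\rho(\xi)=a^{j-1}$, or $j=0$ and $\delta=1$. In both cases $a^j\le a(\delta+\rho(\xi))$.
\end{proof}

This proves the analytic part of the classification.

\begin{theorem}\label{thm:rigidity}
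For expansive matrices $A,B$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\X^\alpha_{p,q}(A)=\X^\alpha_{p,q}(B)$ for some $(\alpha,p,q)\ne(0,2,2)$.
\item[(b)] $\X^\alpha_{p,q}(A)=\X^\alpha_{p,q}(B)$, with equivalent quasi-norms, for all $\alpha\in\R$ and $0<p,q\le\infty$.
\item[(c)] $A^T$ and $B^T$ are equivalent (in the homogeneous case), or coarsely equivalent (in the inhomogeneous case).
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lem:count} and \ref{lem:nested}, applied to $(A,B)$ and to $(B,A)$, show that (a) implies (c). Lemma \ref{lem:sufficient} shows that (c) implies (b), and (b) contains (a).
\end{proof}

\begin{remark}
The triple $(0,2,2)$ has to be excluded, since it gives $L^2(\R^d)$ for every matrix. The triples $(\alpha,2,2)$ with $\alpha\ne0$ are not part of the statement in \cite{CF}, but they are covered by \cite{KVV,VV}.
\end{remark}

\section{Normal forms and (coarse) equivalence of matrices}\label{sect:matrices}

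We now make condition (c) of Theorem \ref{thm:rigidity} explicit. A linear map has \emph{positive spectrum} if all its complex eigenvalues lie in $(0,\infty)$.

\begin{definition}
An \textbf{expansive normal form} of an expansive matrix $A$ is an expansive matrix $A'$ that is equivalent to $A$, has positive spectrum, and satisfies $\det A'=2$.
\end{definition}

This notion is due to \cite{CF}. So is the following construction, which we phrase through the multiplicative Jordan decomposition.

\begin{lemma}\label{lem:normal}
Every expansive matrix $A$ has an expansive normal form $A'$ such that $(A')^T$ is an expansive normal form of $A^T$.
\end{lemma}

\begin{proof}
On the generalized eigenspace in $\mathbb C^d$ of an eigenvalue $\lambda$ we have $A=\lambda(I+N)$ with $N$ nilpotent. Define linear maps $K,G$ on $\mathbb C^d$ by setting, on this space,
\[
K=\frac\lambda{|\lambda|}I,\qquad G=\ln|\lambda|\,I+\log(I+N),
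\]
where the logarithm is given by its terminating power series. Both maps commute with complex conjugation, so they are real matrices. They commute with each other, $A=Ke^G$, and $(K^n)_{n\in\Z}$ is bounded.

Let $\tau=\log_2|\det A|$ and $A'=e^{G/\tau}$. This matrix has the eigenvalues $|\lambda|^{1/\tau}>1$ and determinant $2$. Moreover,
\[
A_t^{-1}(A')_t=K^{-\lfloor t/\tau\rfloor}\exp\big((\lfloor t\rfloor/\tau-\lfloor t/\tau\rfloor)\,G\big)
\]
is bounded for $t\in\R$, because the coefficient of $G$ is bounded. Since $A$ and $A'$ commute, the transpose of this matrix is $(A^T)_t^{-1}((A')^T)_t$. Lemma \ref{lem:criterion} now gives both claims.
\end{proof}

Normal forms are compared by means of the following elementary fact.

\begin{lemma}\label{lem:orbit}
Let $L$ be a linear map with positive spectrum on a finite-dimensional real normed space, and let $Z$ be a vector.
\begin{enumerate}
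\item[(a)] If $(L^kZ)_{k\in\Z}$ is bounded, then $LZ=Z$.
\item[(b)] If $(L^kZ)_{k\ge0}$ is bounded, then it converges, at a geometric rate.
\item[(c)] $L^kZ\to0$ as $k\to\infty$ if and only if $Z$ lies in the sum of the generalized eigenspaces of the eigenvalues less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projections onto the generalized eigenspaces commute with $L$. So we may assume that $L=\mu(I+N)$ with $\mu>0$ and $N$ nilpotent, and that $Z\ne0$. For all $k\in\Z$ we then have $L^kZ=\mu^kP(k)$, where $P(k)=\sum_l\binom klN^lZ$ is a nonzero polynomial in $k$. This is bounded for $k\ge0$ in just two cases. Either $\mu=1$ and $P$ is constant, and then the orbit is constant and nonzero. Or $\mu<1$, and then the orbit tends to $0$ geometrically as $k\to\infty$ and is unbounded as $k\to-\infty$. All three claims follow.
\end{proof}

We come to the algebraic part of the classification. The proof of (b) is a finite-dimensional analogue of Cook's argument for the existence of wave operators in scattering theory.

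\begin{theorem}\label{thm:matrices}
Let $A,B$ be expansive matrices with positive spectrum and $\det A=\det B$.
\begin{enumerate}
\item[(a)] $A$ and $B$ are equivalent precisely when $A=B$.
\item[(b)] $A$ and $B$ are coarsely equivalent precisely when $A^{-k}BA^k\to A$ as $k\to\infty$.
\item[(c)] Take any basis of $\R^d$ in which $A$ is block diagonal,
\begin{equation}\label{eq:blocks}
A=\operatorname{diag}(T_1,\ldots,T_\ell),
\end{equation}
where $T_m$ has the single eigenvalue $\lambda_m$ and $\lambda_1>\dots>\lambda_\ell$. Then $A$ and $B$ are coarsely equivalent precisely when, in this basis, $B$ is block upper triangular with diagonal blocks $T_1,\ldots,T_\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the two sequences
\[
M_k=A^{-k}B^k,\qquad D_k=A^{-k}(B-A)A^k=A^{-k}BA^k-A .
\]
The first is the orbit of $I$ under $Z\mapsto A^{-1}ZB$, and the second is the orbit of $B-A$ under $Z\mapsto A^{-1}ZA$. Each of these maps on $\R^{d\times d}$ is the product of a left and a right multiplication. The two factors commute and have positive spectrum, so their product has positive spectrum. Thus Lemma \ref{lem:orbit} applies to both sequences. Since the determinants agree, Lemma \ref{lem:criterion} says that equivalence means boundedness of $(M_k)_{k\in\Z}$, and coarse equivalence means boundedness of $(M_k)_{k\ge0}$.

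(a) If $(M_k)_{k\in\Z}$ is bounded, then $M_1=M_0$, that is, $A=B$. The converse is trivial.

(b) We use the identity
\[
M_{k+1}M_k^{-1}=I+A^{-1}D_k .
\]
If $(M_k)_{k\ge0}$ is bounded, it converges, and the limit has determinant $1$. Hence $M_{k+1}M_k^{-1}\to I$ and $D_k\to0$. Conversely, if $D_k\to0$, then the convergence is geometric, and
\[
\sup_{k\ge0}\|M_k\|\le\prod_{k\ge0}\big(1+\|A^{-1}D_k\|\big)<\infty .
\]

(c) The map $Z\mapsto A^{-1}ZA$ acts on the block in position $(m,n)$ by $Z_{mn}\mapsto T_m^{-1}Z_{mn}T_n$. Its only eigenvalue there is $\lambda_n/\lambda_m$, which is less than $1$ exactly when $m<n$. By Lemma \ref{lem:orbit}(c), $D_k\to0$ if and only if all blocks of $B-A$ with $m\ge n$ vanish.
\end{proof}

By part (a), the expansive normal form $A'$ is unique. Lemma \ref{lem:normal} then shows that $(A^T)'=(A')^T$. We can now state the full classification of \cite{CF}.

\begin{theorem}\label{thm:main}
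Let $A,B$ be expansive matrices with expansive normal forms $A',B'$.
\begin{enumerate}
\item[(a)] The following are equivalent:
\begin{enumerate}
\item[(i)] $\dot B^\alpha_{p,q}(A)=\dot B^\alpha_{p,q}(B)$ for some $(\alpha,p,q)\ne(0,2,2)$;
\item[(ii)] $\dot B^\alpha_{p,q}(A)=\dot B^\alpha_{p,q}(B)$ for all $\alpha\in\R$ and $0<p,q\le\infty$;
\item[(iii)] $A^T$ and $B^T$ are equivalent;
\item[(iv)] $A'=B'$;
\item[(v)] $A$ and $B$ are equivalent.
\end{enumerate}
\item[(b)] The following are equivalent:
\begin{enumerate}
\item[(i)] $B^\alpha_{p,q}(A)=B^\alpha_{p,q}(B)$ for some $(\alpha,p,q)\ne(0,2,2)$;
\item[(ii)] $B^\alpha_{p,q}(A)=B^\alpha_{p,q}(B)$ for all $\alpha\in\R$ and $0<p,q\le\infty$;
\item[(iii)] $A^T$ and $B^T$ are coarsely equivalent;
\item[(iv)] $(A')^kB'(A')^{-k}\to A'$ as $k\to\infty$;
\item[(v)] in a basis in which $(A')^T$ has the form \eqref{eq:blocks}, the matrix $(B')^T$ is block upper triangular with the same diagonal blocks.
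\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, (i)--(iii) are equivalent by Theorem \ref{thm:rigidity}. Replacing a matrix by its normal form affects neither equivalence nor coarse equivalence. The remaining statements therefore follow from Theorem \ref{thm:matrices}, applied to $(A')^T,(B')^T$ and, for (a)(v), to $A',B'$. Condition (b)(iv) is the transpose of the limit relation obtained in this way.
\end{proof}

\begin{remark}
The conditions in (a) imply those in (b). The converse fails, as the example of \cite[Remark 6.10]{CF} shows. For
\[
A=\begin{pmatrix}3&0\\0&2\end{pmatrix},\quad B=\begin{pmatrix}3&0\\1&2\end{pmatrix}
\qquad\text{we have}\qquad
A^kBA^{-k}=\begin{pmatrix}3&0\\(2/3)^k&2\end{pmatrix}\to A,
\]
although $A\ne B$. By Theorem \ref{thm:matrices}, the transposes are coarsely equivalent but not equivalent.
\end{remark}

\begin{remark}
By \cite[Theorem 10.5]{Bow03}, the anisotropic Hardy spaces $H^p$, $0<p\le1$, of two expansive matrices agree if and only if the matrices are equivalent. Together with (a)(v), this recovers the observation of \cite{CF} that the Hardy spaces and the homogeneous Besov spaces induce the same classification of expansive matrices.
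\end{remark}

\end{document}
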